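\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the Cao--P\u aun extension theorem]{A short proof of the Cao--P\u aun theorem on infinitesimal extension of pluricanonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent Consider a proper holomorphic submersion $p:\cX\to\DD$ onto the disc with coordinate $t$. Its fibers $X_t$ are connected, of dimension $n\geq1$, and $X:=X_0$ is K\"ahler. Given a line bundle $\cL$ on $\cX$ and an integer $k\geq0$, put $L:=\cL|_X$ and
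\[
\cF_k:=(K_\cX+\cL)\otimes\cO_\cX/t^{k+1}\cO_\cX .
\]
The problem is to lift a section $s$ of $\cF_k$ through the projection $\pi_k:\cF_{k+1}\to\cF_k$.
\smallskip

\noindent A \emph{smooth extension} of $s$ is a smooth section $s_k$ of $K_\cX+\cL$ near $X$, with the same $k$-jet along $X$ as $s$, such that $\dbar s_k=t^{k+1}\Lambda_k$ for a smooth form $\Lambda_k$. It determines the \emph{obstruction form}
\[
\gamma:=\frac{\Lambda_k}{dt}\Big|_X ,
\]
a smooth $\dbar$-closed $(n,1)$-form on $X$ with values in $L$. We fix a K\"ahler metric on $X$ and a smooth metric $e^{-\phi_L}$ on $L$.
\medskip

\noindent The purpose of this note is to give a short proof of the main theorem of Cao and P\u aun in \cite{CP20}.

\begin{thm}\label{main}\cite[Theorem 1.1]{CP20}
Let $\cL=(m-1)K_\cX$ with $m\geq1$. Let $s\in H^0(\cX,\cF_k)$, and let $\varphi_L=\frac{m-1}{m}\log|s|^2$ be the weight of the singular metric which $s|_X$ induces on $L$. Suppose that $s$ has a smooth extension whose obstruction form satisfies
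\begin{equation}\label{L2}
\int_X|\gamma|^2e^{-(1-\ep)\varphi_L-\ep\phi_L}\,dV<\infty\qquad\text{for every }\ep>0 .
\end{equation}
Then $s=\pi_k(\widehat s)$ for some $\widehat s\in H^0(\cX,\cF_{k+1})$.
\end{thm}

\noindent For $m=1$ the weight $\varphi_L$ is zero. For $m\geq2$ the statement presupposes $s|_X\not\equiv0$. (If one allows the weight $\varphi_L\equiv-\infty$, then \eqref{L2} forces $\gamma=0$, and only the last paragraph of the proof is needed.)
\medskip

\noindent A change in one formula gives the twisted version as well.

\begin{thm}\label{twisted}\cite[Theorem 1.2]{CP20}
Suppose that
\begin{equation}\label{pic}
\cL=r_0(K_\cX+\cL)+\sum_{i=1}^\ell r_i\cE_i\qquad\text{in }\operatorname{Pic}(\cX)\otimes\Q ,
\end{equation}
where the $\cE_i$ are line bundles, the $r_i$ are rational, $0\leq r_0<1$ and $r_1,\dots,r_\ell>0$. Let $s$ be a section of $\cF_k$, let $\sigma_i$ be a section of $\cE_i\otimes\cO_\cX/t^{k+2}\cO_\cX$, and assume that the weight $\varphi_L=r_0\log|s|^2+\sum r_i\log|\sigma_i|^2$ is not identically $-\infty$ on $X$. If $s$ has a smooth extension satisfying \eqref{L2}, then $s$ lifts to $\cF_{k+1}$.
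\end{thm}

\noindent In \cite{CP20} the relation \eqref{pic} is written with first Chern classes. We understand it as a $\Q$-linear equivalence, as is done in \cite{HL26}.
\medskip

\noindent These results were motivated by the invariance of plurigenera, which Siu proved for projective families and conjectured for K\"ahler families \cite{Siu98,Siu02}. They extend the work of Levine \cite{Lev83,Lev85}, who used cyclic covers and Hodge theory to treat smooth or mildly singular pluricanonical divisors. Recent preprints prove Siu's conjecture by means of the K\"ahler minimal model program: Li--P\u aun--Wang--Zhou \cite{LPWZ26} when $\cX$ is K\"ahler, and Hu--Liu \cite{HL26} when only the fibers are. They do not provide a shortcut to Theorem \ref{main}. The first has a stronger hypothesis on $\cX$, and the second uses Theorem \ref{twisted} as an input.
\smallskip

\noindent The proof in \cite{CP20} has three stages. A singular Lie derivative is applied $k+1$ times in order to write $\gamma=\dbar\alpha+D'\beta$, where $\alpha$ and $\beta$ have poles of high order. On a log resolution, these poles are then lowered step by step. Finally one applies the logarithmic $\partial\dbar$-lemma of \cite{CP23}, which rests on a Hodge theory for forms and currents with respect to conic metrics. The survey \cite{Cao26} simplifies parts of that theory, and still relies on it for the extension theorem.
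\medskip

\noindent Our proof needs none of these three stages, because it works on the other side of Serre duality and never looks for $\alpha$ and $\beta$. On the cyclic cover, away from the zeros of $s$, the root $s_k^{1/m}$ is a scalar $n$-form on $X_t$. Its differential is $\frac1m t^{k+1}\gamma/s^{(m-1)/m}$ to leading order in $t$. By Stokes' formula, $\gamma/s^{(m-1)/m}$ therefore pairs to zero with every closed form of compact support. The next statement, together with \eqref{L2}, shows that these test forms suffice.
\smallskip

\noindent For a reduced divisor $D$ on a manifold $Y$, let $A^{0,q}(Y,-D)$ be the space of $(0,q)$-forms which are locally the product of an equation of $D$ and a smooth form. It is zero for $q<0$.

\begin{proposition}\label{test}
Let $Y$ be a compact K\"ahler manifold and $D$ a reduced simple normal crossing divisor, possibly empty. Every $\dbar$-closed form in $A^{0,q}(Y,-D)$ can be written as
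\[
\Psi^{0,q}+\dbar\zeta ,
\]
where $\zeta\in A^{0,q-1}(Y,-D)$ and $\Psi^{0,q}$ is the $(0,q)$-component of a smooth $d$-closed $q$-form $\Psi$ with compact support in $Y\setminus D$.
\end{proposition}

\noindent This proposition is known. It says that $H^q_c(Y\setminus D,\CC)\to H^q(Y,\cO_Y(-D))$ is onto, and it is usually deduced from Deligne's mixed Hodge theory \cite{Del71}. Surjections of this kind underlie the injectivity theorems of Esnault--Viehweg \cite{EV92}, Koll\'ar \cite[Chapter 9]{Kol95} and Fujino \cite{Fuj13}, and we borrow that principle from them. We include a complete proof from ordinary Hodge theory, using the standard observation that conjugates of holomorphic forms are preserved by restriction. The cyclic cover is Levine's idea, and Lemma \ref{stokes} below is an integrated form of the Lie derivative identity of Cao and P\u aun. Our contribution is to combine these ideas so that the poles of a primitive never have to be controlled.
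\medskip

\noindent The only substantial results we quote are the four classical theorems of Section \ref{facts}. The plan of the note is the following.

\tableofcontents

\section{Closed forms with compact support}

\subsection{Classical facts}\label{facts}
Besides the de Rham and Dolbeault resolutions, we use the following.

\begin{enumerate}
\item[(H)] \emph{Hodge theory} \cite[\S6.1]{Voi02}. On a compact K\"ahler manifold, holomorphic forms are $d$-closed, and each Dolbeault class of type $(0,b)$ contains exactly one conjugate of a holomorphic $b$-form.
\smallskip

\item[(S)] \emph{Serre duality} \cite[VI.7]{Dem}. A smooth $\dbar$-closed $L$-valued $(n,1)$-form $\gamma$ on $X$ is $\dbar$-exact if $\int_X\gamma\wedge\xi=0$ for every smooth $\dbar$-closed $(0,n-1)$-form $\xi$ with values in $L^{-1}$.
\smallskip

\item[(E)] \emph{Ehresmann's theorem} \cite[\S9.1]{Voi02}. For small $t$ there are diffeomorphisms $F_t:X\to X_t$, depending smoothly on $t$, with $F_0=\mathrm{id}$.
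\smallskip

\item[(R)] \emph{Resolution of singularities} \cite{Hir64,BM97}. Let $X'$ be a compact reduced analytic subset of the total space of a line bundle over a compact K\"ahler manifold, and let $Z\subset X'$ be a nowhere dense analytic subset. There is a modification $Y\to X'$, with $Y$ a compact K\"ahler manifold (possibly disconnected), such that the preimage of $Z$ is a simple normal crossing divisor.
\end{enumerate}

\noindent In (R), the manifold $Y$ is K\"ahler because it embeds in an iterated blow-up, along smooth centers, of a $\mathbb P^1$-bundle over a compact K\"ahler manifold; see \cite[\S3.3]{Voi02}.

\subsection{Proof of Proposition \ref{test}}
Let $\iota:Y\setminus D\to Y$ be the inclusion, and let $\iota_!\CC$ be the extension by zero of the constant sheaf. The smooth forms vanishing near $D$ give a fine resolution of $\iota_!\CC$, whose global sections are the forms with compact support in $Y\setminus D$. Taking the component of type $(0,\bullet)$ maps this resolution to the Dolbeault resolution of $\cO_Y(-D)$, and extends the inclusion $\iota_!\CC\subset\cO_Y(-D)$. So we have to show that the map
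\begin{equation}\label{onto}
H^q(Y,\iota_!\CC)\longrightarrow H^q\big(Y,\cO_Y(-D)\big)
\end{equation}
induced by this inclusion is surjective.
\smallskip

\noindent Let $D_i$ be the components of $D$. Put $Y_0:=Y$, and let $Y_j$ be the disjoint union of the intersections $D_I=\bigcap_{i\in I}D_i$ with $|I|=j$. Each $Y_j$ is compact K\"ahler. The alternating sum $\delta$ of the restriction maps gives two sequences of sheaves on $Y$:
\begin{equation}\label{strata}
\begin{gathered}
0\to\iota_!\CC\to\CC_{Y_0}\xrightarrow{\delta}\CC_{Y_1}\xrightarrow{\delta}\CC_{Y_2}\to\cdots,\\
0\to\cO_Y(-D)\to\cO_{Y_0}\xrightarrow{\delta}\cO_{Y_1}\xrightarrow{\delta}\cO_{Y_2}\to\cdots .
\end{gathered}
\end{equation}
Both are exact. To see this, take coordinates centered at a given point with $D=(z_1\cdots z_c=0)$. Sort the monomials of a power series by the set $J$ of indices $i\leq c$ for which $z_i$ does not occur. Such a monomial survives on $D_I$ exactly when $I\subset J$. Hence the stalk of $\cO_{Y_\bullet}$ is a direct sum over $J$, and the summand for $J$ is the augmented cochain complex of the simplex with vertex set $J$, with coefficients in a vector space. This summand is exact if $J\neq\emptyset$, and it is the ideal $(z_1\cdots z_c)$ in degree zero if $J=\emptyset$. The same argument, applied to the monomial $1$ alone, treats the first sequence.
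\smallskip

\noindent Let $A^b$ and $A^{0,b}$ denote smooth forms of degree $b$ and of type $(0,b)$, and let $B^b$ denote conjugates of holomorphic $b$-forms. The latter are $d$-closed by (H), and they are preserved by restriction to submanifolds. We thus have morphisms of double complexes, indexed by $(j,b)$,
\begin{equation}\label{double}
\big(B^b(Y_j);\,\delta,0\big)\longrightarrow\big(A^b(Y_j);\,\delta,d\big)\longrightarrow\big(A^{0,b}(Y_j);\,\delta,\dbar\big),
\end{equation}
the first being the inclusion and the second the projection onto type $(0,b)$. By the exactness of \eqref{strata}, the second arrow induces \eqref{onto} on the cohomology of the total complexes. By (H), the composite of the two arrows is a quasi-isomorphism for each fixed $j$. Since only finitely many $j$ occur, it is a quasi-isomorphism of total complexes. Therefore \eqref{onto} is surjective. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

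\noindent We pull $\gamma$ back to a cover on which it becomes a scalar form. We then show that it pairs to zero with each of the two terms in Proposition \ref{test}. The first pairing uses the family, and the second uses the hypothesis \eqref{L2}.

\subsection{The cyclic cover}\label{cover}
The power $s_k^{m-1}$ is a smooth section of $m\cL$, equal to $1$ if $m=1$. Its restriction $\rho$ to $X$ is holomorphic and not identically zero, and $\varphi_L=\frac1m\log|\rho|^2$. Apply (R) to
\[
X':=\{v\in L:\ v^m=\rho\},\qquad Z:=X'\cap\{v=0\}.
\]
We obtain a compact K\"ahler manifold $Y$ of dimension $n$ and a holomorphic map $f:Y\to X$, which is an $m$-sheeted covering outside nowhere dense analytic sets. The coordinate $v$ gives a section
\[
\tau\in H^0(Y,f^*L),\qquad \tau^m=f^*\rho ,
\]
whose zero set $D$ is a simple normal crossing divisor. We give $D$ its reduced structure. On $U:=Y\setminus D$, the quotient
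\[
\Gamma:=\frac{f^*\gamma}{\tau}
\]
is a scalar, smooth, $\dbar$-closed form of type $(n,1)$.

\subsection{Pairing the obstruction with closed forms}

\begin{lemma}\label{stokes}
If $\Psi$ is a smooth $d$-closed $(n-1)$-form with compact support in $U$, then $\int_U\Gamma\wedge\Psi=0$.
\end{lemma}

\begin{proof}
On the fiber $X_t$ consider the $\cL$-valued forms
\[
u_t:=\frac{s_k}{dt}\Big|_{X_t},\qquad \gamma_t:=\frac{\Lambda_k}{dt}\Big|_{X_t}.
\]
They have types $(n,0)$ and $(n,1)$, and they satisfy $\dbar u_t=t^{k+1}\gamma_t$ and $\gamma_0=\gamma$.

Choose an open set $W\Subset U$ containing the support of $\Psi$, and put $G_t:=F_t\circ f:W\to X_t$, with $F_t$ as in (E). Since $\tau$ has no zero on $\overline W$, it is a simple root of the equation $\tau^m=G_0^*(s_k^{m-1})$. By the implicit function theorem, for small $t$ it extends uniquely to a smooth family of nowhere vanishing sections $\tau_t$ of $G_t^*\cL$ over $W$ with
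\[
\tau_0=\tau,\qquad \tau_t^m=G_t^*(s_k^{m-1}).
\]
Then $\omega_t:=G_t^*u_t/\tau_t$ is a smooth scalar $n$-form on $W$. We claim that
\begin{equation}\label{key}
d\omega_t=\frac{t^{k+1}}{m}\,\frac{G_t^*\gamma_t}{\tau_t}.
\end{equation}
Indeed, take local holomorphic coordinates $z$ on $X_t$, and let $e$ be the corresponding frame of $\cL$. Write $u_t=a\,dz\otimes e$, where $dz=dz_1\wedge\dots\wedge dz_n$. Locally $\tau_t=G_t^*(b\,e)$ for a smooth function $b\neq0$ on $X_t$ with $b^m=a^{m-1}$, so that $a\,\dbar b/b=\frac{m-1}{m}\dbar a$. The form $\omega_t$ is the pull-back of $(a/b)\,dz$. Since $d=\dbar$ on forms of type $(n,0)$,
\[
d\Big(\frac ab\,dz\Big)=\frac1b\Big(\dbar a-a\frac{\dbar b}{b}\Big)\wedge dz=\frac1m\,\frac{\dbar a\wedge dz}{b}.
\]
Pulling back by $G_t$ gives \eqref{key}.

By Stokes' formula,
\[
0=\int_W d(\omega_t\wedge\Psi)=\frac{t^{k+1}}{m}\int_W\frac{G_t^*\gamma_t}{\tau_t}\wedge\Psi .
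\]
The last integral is continuous in $t$ and vanishes for $t\neq0$. Its value at $t=0$ is $\int_U\Gamma\wedge\Psi$.
\end{proof}

\subsection{Use of the $L^2$ hypothesis}

\begin{lemma}\label{parts}
If $\zeta\in A^{0,n-2}(Y,-D)$, then $\Gamma\wedge\dbar\zeta$ is integrable and $\int_U\Gamma\wedge\dbar\zeta=0$.
\end{lemma}

\begin{proof}
In this proof all norms are taken with respect to smooth metrics on $X$, $Y$ and $L$. Fix $\ep>0$ so small that the coefficients of $\ep\operatorname{div}(\tau)$ are at most $1$. Then every $\theta\in A^{0,q}(Y,-D)$ satisfies $|\theta|\leq C|\tau|^\ep$. As $\gamma$ has type $(n,1)$, its pull-back contains the Jacobian determinant of $f$ as a factor, and so
\[
|f^*\gamma|^2\,dV_Y\leq C\,f^*\big(|\gamma|^2\,dV_X\big).
\]
Changing variables and using \eqref{L2}, we get
\[
\int_U|\Gamma\wedge\theta|^2\,dV_Y\leq C\int_U\frac{f^*\big(|\gamma|^2\,dV_X\big)}{|\tau|^{2(1-\ep)}}
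=Cm\int_X\frac{|\gamma|^2\,dV_X}{|\rho|^{2(1-\ep)/m}}<\infty .
\]
Take $\theta=\zeta$ and $\theta=\dbar\zeta$. It follows that the $(n,n-1)$-form $\eta:=\Gamma\wedge\zeta$ and its differential $d\eta=(-1)^{n+1}\Gamma\wedge\dbar\zeta$ are both square integrable on $U$.

We conclude by the usual cut-off argument (cf.\ \cite[VIII.7]{Dem}). Let $T_r$ be the $r$-neighborhood of $D$; its volume is $O(r^2)$. Choose smooth functions $0\leq\chi_r\leq1$ with compact support in $U$, equal to $1$ outside $T_r$, such that $|d\chi_r|\leq C/r$. The norms $\|d\chi_r\|_{L^2}$ are bounded, hence
\[
\Big|\int_U\chi_r\,d\eta\Big|=\Big|\int_U d\chi_r\wedge\eta\Big|\leq C\,\|\eta\|_{L^2(T_r)}\longrightarrow0\qquad\text{as }r\to0 .
\]
By dominated convergence, $\int_Ud\eta=0$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\xi$ be a smooth $\dbar$-closed $(0,n-1)$-form on $X$ with values in $L^{-1}$. Since $\tau$ is holomorphic and vanishes on $D$, the scalar form $\tau f^*\xi$ is $\dbar$-closed and belongs to $A^{0,n-1}(Y,-D)$. Write $\tau f^*\xi=\Psi^{0,n-1}+\dbar\zeta$ as in Proposition \ref{test}. Since $\Gamma$ has type $(n,1)$, we have $\Gamma\wedge\Psi^{0,n-1}=\Gamma\wedge\Psi$. Lemmas \ref{stokes} and \ref{parts} now give
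\[
m\int_X\gamma\wedge\xi=\int_U\Gamma\wedge\tau f^*\xi=\int_U\Gamma\wedge\Psi+\int_U\Gamma\wedge\dbar\zeta=0 .
\]
By (S), $\gamma=\dbar w$ for a smooth section $w$ of $K_X+L\simeq(K_\cX+\cL)|_X$.
\smallskip

\noindent It remains to write down the lift. Cover $X$ by small coordinate polydiscs $\Omega_i\subset\cX$, with $t$ as one of the coordinates, and solve $\dbar g_i=\Lambda_k$ on $\Omega_i$. Then $s_k-t^{k+1}g_i$ is holomorphic and represents $s$. The section $g_i|_X-w$ is holomorphic on $X\cap\Omega_i$; let $h_i$ be a holomorphic extension of it to $\Omega_i$. The sections
\[
\widehat s_i:=s_k-t^{k+1}(g_i-h_i)
\]
are holomorphic and still represent $s$. On $\Omega_i\cap\Omega_j$, the difference $(g_i-h_i)-(g_j-h_j)$ is holomorphic and restricts to $w-w=0$ on $X$. Hence $\widehat s_i\equiv\widehat s_j$ modulo $t^{k+2}$, and the $\widehat s_i$ define a section $\widehat s$ of $\cF_{k+1}$ with $\pi_k(\widehat s)=s$.
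\end{proof}

\section{Further results and remarks}

\subsection{The twisted case}

\begin{proof}[Proof of Theorem \ref{twisted}]
Choose $N\geq1$ such that all the $Nr_i$ are integers and $N$ times \eqref{pic} is an isomorphism of line bundles. A partition of unity gives smooth extensions $\widetilde\sigma_i$ of the $\sigma_i$ with $\dbar\widetilde\sigma_i$ divisible by $t^{k+2}$. Repeat Section \ref{proof}, replacing $m$-th roots of $s_k^{m-1}$ by $N$-th roots of the section
\[
s_k^{Nr_0}\prod_{i=1}^\ell\widetilde\sigma_i^{\,Nr_i}
\]
of $N\cL$. Its restriction $\rho$ to $X$ satisfies $\varphi_L=\frac1N\log|\rho|^2$, and $f$ now has degree $N$.

Only \eqref{key} has to be recomputed. Let $c_i$ be the local expression of $\widetilde\sigma_i$ on $X_t$ in a holomorphic frame. Up to a holomorphic unit, $b^N=a^{Nr_0}\prod c_i^{Nr_i}$. The $c_i$ stay away from zero on $G_t(W)$ for small $t$, so
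\[
a\,\frac{\dbar b}{b}=r_0\,\dbar a+a\sum_{i=1}^\ell r_i\frac{\dbar c_i}{c_i}=r_0\,\dbar a+O(|t|^{k+2}).
\]
Thus \eqref{key} becomes
\[
d\omega_t=(1-r_0)\,t^{k+1}\,\frac{G_t^*\gamma_t}{\tau_t}+O(|t|^{k+2}),
\]
uniformly on $W$. Integrate against $\Psi$, divide by $(1-r_0)t^{k+1}$ and let $t\to0$. This proves Lemma \ref{stokes} in the present setting, and the rest of the argument is unchanged.
\end{proof}

\subsection{Remarks on the hypotheses}

\begin{remark}
The condition \eqref{L2} is used only in Lemma \ref{parts}, and for a single small $\ep$. At no point do we need $f^*\gamma$ to be divisible, as a smooth form, by a holomorphic function.
\end{remark}

\begin{remark}
The K\"ahler metric on $X$ serves only to make $Y$ K\"ahler. Both theorems therefore hold when $X$ merely admits a modification $\mu:\widetilde X\to X$ with $\widetilde X$ compact K\"ahler, the integral \eqref{L2} being computed with any Hermitian metric. One constructs $Y$ from $(\mu^*L,\mu^*\rho)$ and takes for $f$ the composite $Y\to\widetilde X\to X$. All the properties of $(Y,f,\tau)$ stated in Section \ref{cover} remain true, and no others were used.
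\end{remark}

\end{document}
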